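\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grade}{grade}
\newcommand{\La}{\Lambda}
\newcommand{\op}{{\Lambda^{op}}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}}
\newcommand{\done}{\hfill$\square$}

\title{\Large\bf Reflexive Modules over Quasi $k$-Gorenstein Rings:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Qin proved that a right quasi $k$-Gorenstein ring $\La$ has right self-injective dimension at most $k$ exactly when the finitely generated left modules $M$ with $\Ext^i_\La(M,\La)=0$ for $1\le i\le k$ are all reflexive, or merely torsionless. We give a short proof that works directly with the flat dimensions in the definition of such rings. It rests on one embedding of an Ext group into a Tor group, and needs neither grade inequalities nor the theory of $k$-torsionfree modules. We also give brief proofs of their theorems on grade, finitistic dimension and reflexive ideals.
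\end{abstract}

\section*{\centering\large 1. Introduction}

Let $\La$ be a ring that is Noetherian on both sides, and let $k$ be a positive integer. The finitely generated left and right modules form the categories $\md\La$ and $\md\op$. Projective resolutions of such modules are always taken with finitely generated terms. We write $\fd$ and $\id$ for flat and injective dimension, $(-)^*$ for $\Hom(-,\La)$, and $\sigma_M\colon M\to M^{**}$ for evaluation. A module $M$ is {\it torsionless} if $\sigma_M$ is injective and {\it reflexive} if $\sigma_M$ is bijective. Its {\it grade} is the least $i\ge0$ with $\Ext^i(M,\La)\ne0$, and its {\it reduced grade} is the least such $i\geq1$. Either may be infinite.

Denote the minimal injective resolutions of $\La_\La$ and ${}_\La\La$ by
$$0\to\La_\La\to I_0\to I_1\to\cdots\qquad\text{and}\qquad 0\to{}_\La\La\to I'_0\to I'_1\to\cdots.$$
The ring is {\it $k$-Gorenstein} if $\fd I'_j\le j$ for $0\le j<k$. It is {\it right quasi $k$-Gorenstein} if $\fd I_j\le j+1$ for $0\le j<k$, and {\it left quasi $k$-Gorenstein} if the $I'_j$ satisfy these bounds. We allow $k=\infty$ in these definitions. In [HQ, Definition 2.2] the quasi Gorenstein property may be defined by any of three equivalent conditions. Ours is the first, and we never use the equivalence.

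Huang and Qin [HQ, Theorem 2.3] characterized the inequality $\id_\op\La\le k$ over right quasi $k$-Gorenstein rings by the reflexivity of the modules of reduced grade at least $k+1$. One direction holds for every $\La$ [HT, Theorem 2.2]. For the other they used Jans's modules of $D$-class $k$, together with one theorem of [J] and an extension of another.

The shortest earlier proof that we know is contained in a more general result of C.~Huang and Z.~Huang [HH, Theorem 4.7]. It has three stages.
\begin{enumerate}
\item[(a)] The bounds on flat dimension are converted into bounds on the grades of Ext modules.
\item[(b)] An induction on $k$, due to Auslander and Bridger, shows that $k$-th syzygies are $k$-torsionfree [AB, Proposition 2.26]. See [HI, 3.1--3.4] for a streamlined account.
\item[(c)] One concludes through [HH, Proposition 4.1] and a criterion involving torsionfree dimension [HH, Theorem 3.6]. The criterion can be replaced by a short argument with transposes, provided one first moves the grade bounds to the other side of the ring by a symmetry theorem ([HN], [HI, 4.1], [O, Section 2]).
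\end{enumerate}

In Section 2, we prove the theorem from basic homological algebra alone. The $j$-th cosyzygy $K_j$ of $\La_\La$ has flat dimension at most $j$ for $j\le k$. Each Ext group that has to vanish embeds in a group $\Tor_k(K_j,L)$ with $j<k$, so they all vanish at once. This one line replaces (a) and (b), and the extension property of an injective module replaces (c).

The ingredients are classical. The embedding is the first map of an exact sequence in [AB, Theorem 2.8], and the map $M\to L$ constructed below is the Auslander--Bridger approximation. Finitely generated submodules of injective modules are used for a similar purpose in [HH, Lemma 3.8]. What we have not found in the literature is the application of the embedding to the cosyzygies of $\La$, which is the source of the simplification.

In Section 3, we shorten the proof of the grade theorem [HQ, Theorem 3.2]. In Section 4, we record brief proofs of the two other results announced in the abstract of [HQ]; for these we claim no new idea. Section 2 does not depend on the later sections.

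\section*{\centering\large 2. Reflexive modules and self-injective dimension}

Our main purpose is to prove the following result.

\st{Theorem 2.1} ([HQ, Theorem 2.3]) {\it For a right quasi $k$-Gorenstein ring $\La$, these conditions are equivalent.

{\rm(1)} $\id_\op\La\le k$.

{\rm(2)} Every $M\in\md\La$ of reduced grade at least $k+1$ is reflexive.

{\rm(3)} Every $M\in\md\La$ of reduced grade at least $k+1$ is torsionless.}

\medskip
For a finitely generated projective left module $Q$ and any right module $Y$, we identify $Q^{**}=Q$ and $\Hom(Q^*,Y)=Y\otimes Q$, and likewise with the sides exchanged. In particular, let $P_\bullet$ be a projective resolution of $N\in\md\op$ and let $J$ be an injective left module. Taking homology in $P_\bullet\otimes J=\Hom(P_\bullet^*,J)$ gives the familiar formula
\begin{equation}\label{dual}
\Tor_n(N,J)\cong\Hom_\La(\Ext^n_\op(N,\La),J).
\end{equation}

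\st{Lemma 2.2} (cf.\ [AB, Theorem 2.8]) {\it Let $Q_\bullet$ be a projective resolution of $L\in\md\La$, and put $D=\Coker(Q_k^*\to Q_{k+1}^*)$. Then $\Ext^1_\op(D,Y)$ embeds in $\Tor_k(Y,L)$ for every right module $Y$.}

\pf{Proof} Let $B$ be the image of $Q_k^*\to Q_{k+1}^*$. Then $\Ext^1_\op(D,Y)$ is $\Hom(B,Y)$ modulo the maps that extend to $Q_{k+1}^*$. Composition with $Q_k^*\twoheadrightarrow B$ embeds $\Hom(B,Y)$ in the $k$-cycles of the complex $\Hom(Q_\bullet^*,Y)=Y\otimes Q_\bullet$, and the maps that extend become exactly the $k$-boundaries. \done

\pf{Proof of Theorem 2.1} $(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$ Put $K_0=\La_\La$ and $K_{j+1}=I_j/K_j$. Since $\fd K_{j+1}\le\max(\fd I_j,\,\fd K_j+1)$, we have $\fd K_j\le j$ for $j\le k$.

Let $N\in\md\op$, let $J$ be an injective left module, and let $L$ be a finitely generated submodule of $J$. Take $Q_\bullet$ and $D$ as in Lemma 2.2. Then
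\begin{equation}\label{key}
\Ext^{j+1}_\op(D,\La)\cong\Ext^1_\op(D,K_j)\hookrightarrow\Tor_k(K_j,L)=0\qquad(0\le j<k).
\end{equation}

Continue $Q_k^*\to Q_{k+1}^*$ to a projective resolution $R_\bullet$ of $D$, so that $R_0=Q_{k+1}^*$ and $R_1=Q_k^*$. By the comparison theorem, the identity maps of these two terms extend to a chain map $Q_{k+1-i}^*\to R_i$ $(0\le i\le k+1)$. Dualizing and putting $M=\Coker(R_k^*\to R_{k+1}^*)$, we obtain a commutative diagram
$$\begin{array}{ccccccccccccc}
Q_{k+1}&\to&Q_k&\to&R_2^*&\to&\cdots&\to&R_{k+1}^*&\to&M&\to&0\\
\|&&\|&&\downarrow&&&&\downarrow&&\ \ \downarrow{\scriptstyle f}\\
Q_{k+1}&\to&Q_k&\to&Q_{k-1}&\to&\cdots&\to&Q_0&\to&L&\to&0.
\end{array}$$
By \eqref{key}, the top row is exact, so it begins a projective resolution of $M$. The dual of this part of the resolution is the exact sequence $R_{k+1}\to\cdots\to R_0$. Hence $M$ has reduced grade at least $k+1$. Moreover, $f$ induces the identity on the common $k$-th syzygy $\Coker(Q_{k+1}\to Q_k)$ of $M$ and $L$. Hence $\Tor_{k+1}(N,f)$ is an isomorphism.

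By (3), $M$ embeds in a free module. As $J$ is injective, the composite $M\to L\subseteq J$ factors through this free module, so it induces zero on $\Tor_{k+1}(N,-)$. Thus $\Tor_{k+1}(N,L)\to\Tor_{k+1}(N,J)$ is zero for every $L$. Since $J$ is the directed union of these submodules, $\Tor_{k+1}(N,J)=0$. Choosing $J$ to contain $\Ext^{k+1}_\op(N,\La)$, we see from \eqref{dual} that $\Ext^{k+1}_\op(N,\La)=0$. Baer's criterion now gives (1).

$(1)\Rightarrow(2)$ This is the standard argument (cf.\ [HT]). Let $M$ have reduced grade at least $k+1$, with projective resolution $Q_\bullet$, and let $G_1\to G_0\to M^*\to0$ be a projective presentation. Then
$$G_1\to G_0\to Q_0^*\to Q_1^*\to\cdots\to Q_{k+1}^*$$
is exact, so it begins a projective resolution of its cokernel, with $Q_0^*$ in degree $k+1$ and $G_0$ in degree $k+2$. By (1), the dual complex
\begin{equation}\label{four}
Q_1\to Q_0\to G_0^*\to G_1^*
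\end{equation}
is exact. Its middle map induces $\sigma_M$ from $M=\Coker(Q_1\to Q_0)$ to $M^{**}=\Ker(G_0^*\to G_1^*)$. So $\sigma_M$ is bijective. \done

\pf{Remark} The hypothesis on $\La$ enters only in \eqref{key}, through the bound $\fd K_j<k$ for $j<k$. In particular, it is enough that $\La$ be right quasi $(k-1)$-Gorenstein.

\section*{\centering\large 3. The grade of dual modules}

In this section we omit the subscripts $\La$ and $\op$ from Ext. For $M\in\md\La$ of finite grade $t$, choose a projective resolution $P_\bullet$, with $P_{-1}=0$, and put
$$E=\Ext^t(M,\La),\quad X=\Coker(P_{t-1}^*\to P_t^*),\quad X'=\Coker(P_t^*\to P_{t+1}^*).$$
There are exact sequences
\begin{equation}\label{seq}
0\to P_0^*\to\cdots\to P_t^*\to X\to0,\qquad 0\to E\to X\to P_{t+1}^*\to X'\to0.
\end{equation}
We first prove a lemma of Hoshino, quoted in another form as [HQ, Lemma 3.1]. It holds on both sides of any $\La$.

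\st{Lemma 3.1} {\it If $\grade M=t<\infty$, then $\grade\Ext^t(M,\La)\le t$.}

\pf{Proof} If $\grade E>t$, then dimension shifting along the first sequence in \eqref{seq} embeds $\Hom(E,X)$ in $\Ext^t(E,P_0^*)=0$. This is impossible, since $0\ne E\subseteq X$. \done

\medskip
The next proof uses the same sequences as [HQ]; compare also the proof of [HI, 4.1]. It treats all degrees $i\ne t$ together, and so avoids the equivalence between the definitions of quasi Gorenstein rings.

\st{Theorem 3.2} ([HQ, Theorem 3.2]) {\it Suppose that $\La$ is left quasi $\infty$-Gorenstein and that $M\in\md\La$ has finite grade $t$. Put $E=\Ext^t(M,\La)$. Then $\Ext^i(\Ext^i(E,\La),\La)$ is non-zero precisely for $i=t$.}

\pf{Proof} By \eqref{dual}, $\Hom(\Ext^n(X',\La),I'_j)=0$ for $j\le n-2$. Since $I'_j$ is injective, the same holds for subquotients. Hence
\begin{equation}\label{sub}
\text{every subquotient of $\Ext^n(X',\La)$ has grade at least $n-1$.}
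\end{equation}
The second sequence in \eqref{seq} gives, for $i\ge0$, an exact sequence
$$\Ext^i(X,\La)\xrightarrow{\ \rho_i\ }\Ext^i(E,\La)\to\Ext^{i+2}(X',\La).$$
The first sequence in \eqref{seq} shows that $\Ext^i(X,\La)=0$ for $i\ne0,t$. If $t\ge1$, it also gives $\Ext^t(X,\La)=M$ and $X^*=\operatorname{Im}(P_{t+1}\to P_t)$. In that case every map $X\to\La$ factors through $P_{t+1}^*$ and kills $E$. So $\rho_i=0$ for all $i\ne t$, and \eqref{sub} yields
\begin{equation}\label{off}
\grade\Ext^i(E,\La)\ge i+1\qquad(i\ne t).
\end{equation}
This proves the required vanishing.

By Lemma 3.1, $s=\grade E$ is finite and $F=\Ext^s(E,\La)$ has grade at most $s$. Then \eqref{off} forces $s=t$. It remains to show that $\grade F\ge t$, and we may assume $t\ge1$. The kernel of $\rho_t\colon M\to F$ is a quotient of $\Ext^t(X/E,\La)\cong\Ext^{t+1}(X',\La)$, and its cokernel embeds in $\Ext^{t+2}(X',\La)$. By \eqref{sub}, both have grade at least $t$. So does $M$, and the long exact sequences of Ext give the same bound first for $\operatorname{Im}\rho_t$ and then for $F$. \done

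\section*{\centering\large 4. Finitistic dimension and reflexive ideals}

Write $\operatorname{fin.dim}\La$ and $\operatorname{Fin.dim}\La$ for the suprema of the finite projective dimensions of finitely generated and of arbitrary left modules, respectively. We need two classical results.
\begin{itemize}
\item Bass proved that $\operatorname{Fin.dim}\La\le\id_\La\La$ [B, Proposition 4.3].
\item Auslander proved that $\grade\Ext^n_\La(M,\La)\ge n$ for all $M\in\md\La$ if $\La$ is $n$-Gorenstein [FGR, Theorem 3.7].
\end{itemize}
For related bounds on finitistic dimension, see [HI, Section 5].

\st{Proposition 4.1} ([HQ, 2.15 and 2.17]) {\it Let $n\ge0$. If $\La$ is $(n+1)$-Gorenstein and $\operatorname{fin.dim}\La\le n$, then $\id_\La\La\le n$. Hence $\operatorname{fin.dim}\La=\operatorname{Fin.dim}\La=\id_\La\La$ when $\La$ is $\infty$-Gorenstein.}

\pf{Proof} Let $M\in\md\La$, and let $U_\bullet$ be a projective resolution of $E=\Ext^{n+1}_\La(M,\La)$. By Auslander's result, $0\to U_0^*\to\cdots\to U_{n+1}^*$ is exact. Its cokernel $X$ has finite projective dimension, so $E\cong\Ext_\La^{n+1}(X,\La)=0$. The last assertion follows from Bass's inequality. \done

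\medskip
Following [CSS], call $X\in\md\La$ {\it pseudo-null} if $\Hom(X,I'_0\oplus I'_1)=0$. Such a module has grade at least $2$, and its submodules are pseudo-null. Taking $F=\La$ below gives the criterion for reflexive left ideals.

\st{Proposition 4.2} ([HQ, 4.3 and 4.4]) {\it Let $\La$ be $2$-Gorenstein, and let $A$ be a submodule of a free module $F\in\md\La$. Then $A$ is reflexive if and only if $0$ is the only pseudo-null submodule of $F/A$.}

\pf{Proof} Form the complex \eqref{four} for $A$. Its homology at $G_0^*$ is $\Coker\sigma_A$, and it is also $\Ext^2_\op(\Coker(Q_0^*\to Q_1^*),\La)$. So $\Coker\sigma_A$ is pseudo-null by \eqref{dual}. The kernel $W$ of $A^{**}\to F^{**}=F$ meets $\sigma_A(A)$ trivially, so it embeds in $\Coker\sigma_A$. Thus $W^*=0$, and $W\subseteq G_0^*$ forces $W=0$. Hence $\Coker\sigma_A$ embeds in $F/A$, which proves sufficiency.

Conversely, let $A$ be reflexive and let $X\subseteq F/A$ be pseudo-null. The exact sequence $0\to A\to G_0^*\to G_1^*$ and the bound $\grade X\ge2$ give $\Ext_\La^1(X,A)=0$. So the inclusion of $X$ lifts to $F$. Since $X^*=0$, we get $X=0$. \done

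\end{document}
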